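# Tight bounds for greedy swaps in online spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *online spanning tree problem with recourse*, the points of a metric space arrive one at a time, and a cheap spanning tree must be maintained by inserting at most $k$ edges per arrival. The *greedy* algorithm always moves to the cheapest tree that this budget allows. Megow, Skutella, Verschae, and Wiese (ICALP 2012) conjectured a property of minimum spanning trees that would make it constant-competitive already for $k=2$, that is, with one edge swap per arrival.

We disprove the conjecture and determine the competitive ratio of the greedy algorithm on $n$ points. It is $\Theta(\log\log n)$ for every constant $k\ge2$, and indeed for $2\le k\le(\log n)^{1/9}$, while a logarithmic budget makes it constant. We also show that one swap per arrival gives ratio $4+4\ln2<6.78$ against the optimal Steiner tree, if the swap removes the longest edge that can be halved. This answers a question of Gu, Gupta, and Kumar on primal single-swap algorithms.

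## 1 Introduction

*Online optimization with recourse* is a model in which the input is revealed piece by piece and, after each piece, the algorithm may revise a few of its past decisions. In the spanning tree problem the pieces are points of a metric space, and a revision is a *swap*, which replaces a tree edge by another edge. We say that an algorithm has *budget* $k$ if it inserts at most $k$ edges per arrival. One edge is needed to connect the new point, so budget $2$ allows a single swap.

The problem goes back to Imase and Waxman [9]. They proved that the optimal competitive ratio without swaps is $\Theta(\log n)$ (see also [2]), and that $O(n^{3/2})$ swaps in total suffice for a constant ratio. Megow, Skutella, Verschae, and Wiese [11] maintained a $(1+\epsilon)$-approximate minimum spanning tree with constant *amortized* budget. Gu, Gupta, and Kumar [6] obtained a constant ratio with a single swap per arrival, using a primal-dual algorithm. Later work covers departures of points [7, 8] and Steiner forests [10]. A recent preprint [12] achieves ratio $2+\epsilon$ against the optimal Steiner tree, even with departures, using $O(\epsilon^{-2}\log(2/\epsilon))$ edge changes per update.

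These results leave open the behavior of the most natural algorithm, which we call $\mathrm{Greedy}_k$: after each arrival, move to a cheapest spanning tree that has at most $k$ new edges. Megow et al. [11] studied this algorithm for $k=2$. They showed that a constant ratio would follow from a conjectured property of optimal trees, namely that the positive increments of the optimal cost add up to at most a constant times its final value. Gu et al. [6] asked, more generally, whether some primal, greedy-like algorithm is constant-competitive with one swap per arrival.

### 1.1 Our results

We settle both questions. The competitive ratio of $\mathrm{Greedy}_k$ is $\Theta(\log\log n)$ whenever $2\le k\le(\log n)^{1/9}$, however ties are broken (Theorems 6 and 10). To our knowledge, neither an $o(\log n)$ upper bound nor a superconstant lower bound was known for any constant $k\geq 2$. The upper bound becomes a constant for $k=\Omega(\log n)$, so the budget that the greedy algorithm needs for a constant ratio is $(\log n)^{\Theta(1)}$. We also refute the conjectured property directly: the increments of the optimal cost can exceed its final value by a factor $(\log n)^{1/4-o(1)}$ (Corollary 9).

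The greedy algorithm fails because it spends its budget on slight improvements of long edges. A simple rule avoids this. Consider only swaps that at least halve the length of an edge, and among them remove the longest edge. With one swap per arrival, this rule has ratio $4+4\ln 2$ (Theorem 11). For comparison, the explicit bound in [6, Theorem 2.1] is about $622$ with $72$ swaps per arrival. The ingredients of the rule are not new: swaps with a multiplicative threshold appear in [9, 11, 6], priority to the largest scale appears in [6], and longest-first threshold exchanges appear in [12]. Our contribution here is the analysis for a single swap.

**Table 1.** Competitive ratios on $n$ points. Our upper bounds hold against the optimal Steiner tree, and our lower bound holds against the minimum spanning tree.

| Algorithm | Previously known | This paper |
|---|---|---|
| $\mathrm{Greedy}_k$, constant $k\ge2$ | $O(\log n)$, conjectured $O(1)$ [11] | $\Theta(\log\log n)$ |
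| $\mathrm{Greedy}_k$, $k\ge 2\ln n+3$ | $O(\log n)$ | at most $6$ |
| one swap per arrival | $O(1)$, primal-dual [6] | at most $4+4\ln2$, primal |

### 1.2 Used techniques

The upper bounds rest on a telescoping sum. The gains of all swaps add up to at most the total cost of attaching each point to its nearest predecessor, which is $O(\log n)$ times the optimum. For each length scale we look at the last step at which no large improvement was available, and we count separately the long edges present at that step and those created afterwards. These steps are monotone in the scale, which lets us charge all scales to one optimal tree. For this we adapt the packing argument of [2] and the moat argument of [1, 5], which [6] also uses.

The lower bound needs a new construction. We build an integer metric on $2N$ points whose minimum spanning tree costs $O(N)$, and in which the average point has degree $(\log N)^{\Omega(1)}$ in every minimum spanning tree at the moment of its arrival. A path is revealed from left to right, and a typical new vertex shortens many long tree edges, of different scales, by one unit each. While the greedy algorithm collects these unit gains, we feed it a standard bad sequence on a line, where every swap gains less than one.

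Section 2 fixes the notation and Section 3 collects the common lemmas. Section 4 proves the upper bound for the greedy algorithm, and Sections 5 and 6 prove the lower bound. Section 7 analyzes the halving rule.

## 2 Basic definitions and preliminaries

An instance is a sequence $v_0,v_1,\dots,v_n$ of distinct points of a finite metric space $(X,d)$. Point $v_t$ arrives at *step* $t$, and $V_t=\{v_0,\dots,v_t\}$. We identify a tree with its edge set. An edge $e=uv$ has cost, or length, $c(e)=d(u,v)$, and $c(T)=\sum_{e\in T}c(e)$. Logarithms written $\log$ are binary, and $H_n=\sum_{i=1}^n1/i$.

An online algorithm outputs a spanning tree $T_t$ of $V_t$ at step $t$. At that step, an edge is *new* if it does not belong to $T_{t-1}$. The algorithm has budget $k$ if every $T_t$ has at most $k$ new edges.

Let $\mathit{MST}_t$ be the cost of a minimum spanning tree of $V_t$. Let $\mathit{OPT}$ be the minimum cost of a tree in $X$ that contains $V_n$, so that $\mathit{OPT}\le \mathit{MST}_n\le2\,\mathit{OPT}$. We state upper bounds for $c(T_n)$ only, since every prefix of an instance is an instance.

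For $t\ge1$ let $a_t=d(v_t,V_{t-1})$. An edge of length $a_t$ between $v_t$ and $V_{t-1}$ is a *nearest edge*. A *swap* on a spanning tree $T$ is a pair $(e,f)$ with $e\in T$ and $f\notin T$ such that $T-e+f$ is a spanning tree. Its *gain* is $c(e)-c(f)$.

For $r>0$, let $L(T,r)$ be the number of edges of $T$ that are longer than $r$. Then
$$c(T)=\int_0^\infty L(T,r)\,dr .$$
We call $T$ *$r$-stable* if any two of its vertices at distance at most $r/2$ are joined in $T$ by a path whose edges have length at most $r$. If $T$ is not $r$-stable, it has a swap $(e,f)$ with $c(e)>r$ and $c(f)\le r/2$.

We use the following exchange theorem.

**Theorem 1 (Brualdi [3]).** *For any two spanning trees $T,T'$ of the same vertex set, there is a bijection $\psi:T\setminus T'\to T'\setminus T$ such that $T-e+\psi(e)$ is a spanning tree for every $e\in T\setminus T'$.*

We call $\psi$ an *exchange map from $T$ to $T'$*. Taking $T'$ to be minimum shows that every non-minimum spanning tree has a swap of positive gain. We also use the fact that a minimum spanning tree contains a cheapest edge of every cut.

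## 3 General tools

The first tool describes one step of the greedy algorithm.

> **Algorithm 1.** Step $t$ of $\mathrm{Greedy}_k$.
>
> 1. Let $\mathcal T$ be the set of spanning trees $T$ of $V_t$ with $|T\setminus T_{t-1}|\le k$.
> 2. Return any tree $T_t\in\mathcal T$ of minimum cost.

**Lemma 2.** *The tree $T_t$ of $\mathrm{Greedy}_k$ contains a nearest edge $f_t$. If $\psi$ is an exchange map from $T_t$ to $T_{t-1}+f_t$, then $c(e)\le c(\psi(e))$ for every new edge $e\ne f_t$ of $T_t$.*

*Proof.* Let $f$ be a nearest edge, and suppose that $f\notin T_t$. The cycle in $T_t+f$ contains another edge $e$ incident to $v_t$. Both edges are new, so $T_t-e+f\in\mathcal T$. Hence $c(e)\le c(f)$, and $e$ is a nearest edge too.

For the second statement, $\psi(e)$ belongs to $T_{t-1}$. Thus $T_t-e+\psi(e)\in\mathcal T$, and this tree is not cheaper than $T_t$. ∎

The proof shows that every nearest edge belongs to some cheapest tree of $\mathcal T$. Therefore, adding a nearest edge and then performing a swap of largest gain, if that gain is positive, is an implementation of $\mathrm{Greedy}_2$.

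The second tool bounds the numbers $a_t$. Part (b) is the classical bound for the algorithm without swaps [9, 2].

**Lemma 3.** *Let $0\le w_1\le\dots\le w_n$ and $W=\sum_tw_t$. Then:*

*(a) $\sum_{t:\,a_t\ge w_t}w_t\le2\,\mathit{OPT}$;*

*(b) $\sum_ta_t\le2H_n\,\mathit{OPT}$;*

*(c) $\sum_t\min\{a_t,w_t\}\le W/\theta+2\,\mathit{OPT}\ln\theta$ for every $\theta\ge1$.*

*Proof.* Let $U=\{v_0\}\cup\{v_t:a_t\ge w_t\}$. Take distinct $v_t,v_{t'}\in U$ with $t\ge1$. If $t'<t$, then $d(v_t,v_{t'})\ge a_t\ge w_t$. If $t'>t$, then $d(v_t,v_{t'})\ge a_{t'}\ge w_{t'}\ge w_t$. Doubling and shortcutting an optimal Steiner tree gives a closed tour of $U$ of cost at most $2\,\mathit{OPT}$. The edge by which the tour leaves $v_t$ has length at least $w_t$, and (a) follows.

Applying (a) to constant sequences shows that the $i$-th largest of the $a_t$ is at most $2\,\mathit{OPT}/i$. This gives (b).

For (c), write
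$$\sum_t\min\{a_t,w_t\}=\int_0^1\sum_{t:\,a_t\ge\alpha w_t}w_t\;d\alpha .$$
The integrand is at most $W$. By (a) applied to the sequence $\alpha w_t$, it is also at most $2\,\mathit{OPT}/\alpha$. Use the first bound on $[0,1/\theta]$ and the second on $[1/\theta,1]$. ∎

The third tool allows us to look at a different tree at each scale.

**Lemma 4.** *Let $T_t$ be a spanning tree of $V_t$ for $t=0,\dots,n$. Let $\tau:(0,\infty)\to\{0,\dots,n\}$ be nondecreasing, and suppose that $T_{\tau(r)}$ is $r$-stable for every $r$. Then*
$$\int_0^\infty L(T_{\tau(r)},r)\,dr\le4\,\mathit{OPT}.$$

*Proof.* Orient an optimal Steiner tree towards $v_0$. Fix $r$ and delete from $T_{\tau(r)}$ the edges longer than $r$. By stability, the resulting components are at pairwise distance greater than $r/2$. Hence the sets $M_C=\{x\in X:d(x,C)\le r/4\}$, one for each component $C$, are pairwise disjoint.

Exactly $L(T_{\tau(r)},r)$ components do not contain $v_0$. For each of them, choose an arc $(x,y)$ of the Steiner tree with $x\in M_C$ and $y\notin M_C$. The chosen arcs are distinct, because their tails are.

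Suppose that $(x,y)$ is chosen at scale $r$ for the component $C$, and also at some scale $r'<r$. Then some $u\in V_{\tau(r')}\subseteq V_{\tau(r)}$ satisfies $d(x,u)\le r'/4$. Disjointness at scale $r$ gives $u\in C$. Therefore
$$r/4<d(y,u)\le d(x,y)+r'/4 .$$
So the scales at which $(x,y)$ is chosen lie in an interval of length $4d(x,y)$. Summing over the arcs proves the lemma. ∎

Both upper bounds apply these lemmas in the same way. We call $\zeta_1,\dots,\zeta_n\ge0$ *thresholds* for the trees $T_1,\dots,T_n$ if $T_t$ is $r$-stable for every positive $r\ge\zeta_t$. Given thresholds, we define
$$w_t=\min_{t'\ge t}\zeta_{t'},\qquad W=\sum_{t=1}^n w_t,\qquad \tau(r)=\max\big(\{0\}\cup\{t:\zeta_t\le r\}\big).\tag{1}$$
Both $w$ and $\tau$ are nondecreasing, and the definitions give
$$t>\tau(r)\iff w_t>r,\qquad\qquad T_{\tau(r)}\text{ is $\rho$-stable for all }\rho\ge r.\tag{2}$$

## 4 The cheapest tree within the budget is chosen

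In this section $T_0,\dots,T_n$ are the trees of $\mathrm{Greedy}_k$, with $k\ge2$. Let
$$g_t=c(T_{t-1})+a_t-c(T_t)\ge0$$
be the amount saved at step $t$. Let $\gamma_t$ be the largest gain of a swap on $T_t$, or $0$ if no swap has positive gain. The next lemma is an instance of the convexity of the optimal cost in the number of new edges (cf. [4]).

**Lemma 5.** $(k-1)\gamma_t\le g_t$.

*Proof.* Assume $\gamma_t>0$, and let $T$ be obtained from $T_t$ by a swap of gain $\gamma_t$. Since $T$ is cheaper than $T_t$, it has exactly $k+1$ new edges, and the edge removed by the swap is not new. In particular $f_t\in T$.

Let $\psi$ be an exchange map from $T$ to $T_{t-1}+f_t$. Its domain consists of the $k$ new edges $e\ne f_t$ of $T$. Each tree $T-e+\psi(e)$ has $k$ new edges, so it costs at least $c(T_t)=c(T)+\gamma_t$. Thus $c(\psi(e))-c(e)\ge\gamma_t$. Summing over $e$ gives
$$g_t+\gamma_t=c(T_{t-1}+f_t)-c(T)\ge k\gamma_t .\qquad∎$$

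**Theorem 6.** *For every $k\ge2$, the tree of $\mathrm{Greedy}_k$ satisfies*
$$c(T_n)\le\left(6+2\ln\max\Big\{1,\frac{2H_n}{k-1}\Big\}\right)\mathit{OPT}.$$
*In particular, the competitive ratio is at most $2\ln\ln n+O(1)$, and it is at most $6$ if $k\ge2H_n+1$.*

*Proof.* A tree that is not $r$-stable has a swap of gain greater than $r/2$. Hence the numbers $\zeta_t=2\gamma_t$ are thresholds. Define $w$, $W$, and $\tau$ by (1). The sum of the $g_t$ telescopes to $\sum_ta_t-c(T_n)$. By Lemma 5 and Lemma 3(b),
$$W\le2\sum_t\gamma_t\le\frac2{k-1}\sum_ta_t\le\frac{4H_n}{k-1}\,\mathit{OPT}.\tag{3}$$

By Lemma 2, $L(T_t,r)\le L(T_{t-1}+f_t,r)$. So step $t$ increases $L(\cdot,r)$ by at most one, and only if $a_t>r$. Summing over $t>\tau(r)$ and using (2), we get
$$L(T_n,r)\le L(T_{\tau(r)},r)+\big|\{t:\min\{a_t,w_t\}>r\}\big| .$$
We integrate over $r$ and apply Lemma 4 and Lemma 3(c). For every $\theta\ge1$,
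$$c(T_n)\le4\,\mathit{OPT}+\sum_t\min\{a_t,w_t\}\le4\,\mathit{OPT}+\frac W\theta+2\,\mathit{OPT}\ln\theta .$$
For $\theta=\max\{1,2H_n/(k-1)\}$, inequality (3) gives $W/\theta\le2\,\mathit{OPT}$. ∎

## 5 The minimum spanning tree changes often

In this section we construct, for every integer $m\ge2$, an instance $A_m$ in which the average arrival forces $\Omega(m)$ new edges into the minimum spanning tree. Let
$$s=(m+1)^2,\qquad b=s(s+1),\qquad N=m\,b^b .$$
Fix a permutation $\pi$ of $\{0,\dots,b-1\}$ such that $\pi(i)=(i+1)s$ for $0\le i<s$. These $s$ values lie between $s$ and $s^2=b-s$.

**Phases and blocks.** A *phase* is an integer $p$ with $0\le p<b^b$. We denote its base-$b$ digits by $p_0,\dots,p_{b-1}$, so that $p=\sum_ip_ib^i$. For $0\le h<b$, a *block of height $h$* is a set of phases
$$B=\{\sigma_B,\sigma_B+1,\dots,\sigma_B+mb^h-1\},$$
where $\sigma_B$ is a phase divisible by $b^{h+1}$. A phase $p$ belongs to exactly one block of height $h$ if $p_h<m$, and to none otherwise. Hence $\sum_B|B|=b\cdot mb^{b-1}=N$.

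**The graph.** The metric is the shortest-path metric of a graph with four kinds of edges.

- The *spine* is a path with vertices $0,1,\dots,N-1$ and unit edges. The phase of a spine vertex $x$ is $\lfloor x/m\rfloor$.
- Each block $B$, say of height $h$, has a *side path* $P_B$ with unit edges and $|B|$ vertices, at positions $0,\dots,|B|-1$. For $p\in B$, let $q_B(p)$ be the vertex at position $p_hb^h+\sum_{i<h}\pi(p_i)b^i$. The map $q_B$ is a bijection from $B$ to the vertices of $P_B$.
- The *anchor* of $B$ is the spine vertex $y_B=m(\sigma_B+(m+1)b^h)$. An edge of length $3|B|$, the *tether* of $B$, joins $y_B$ to position $0$ of $P_B$.
- Each spine vertex $x$ whose phase $p$ lies in $B$ is joined to $q_B(p)$ by a *link* of length
$$\lambda_B(x)=(y_B-x)+(p-\sigma_B)+|B| .$$

If the phase of $x$ lies in $B$, then $m\sigma_B\le x<m(\sigma_B+mb^h)$. Consequently,
$$|B|<y_B-x\le(m+1)|B|,\qquad |B|\le\lambda_B(x)<y_B-x+2|B|\le(m+3)|B|.\tag{4}$$
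The graph has $2N$ vertices, and all its edge lengths are positive integers. The spine, the side paths, and the tethers form a spanning tree of cost at most $5N$.

**The order of arrival.** We go through the phases in increasing order. In phase $p$ we first release the vertices $q_B(p)$ for all blocks $B\ni p$, in any order. Then we release the spine vertices $mp,\dots,mp+m-1$, in this order.

A spine vertex $x$ is *good* if $m$ does not divide $x$ and no digit of its phase equals $m$. We show that a good vertex, on arrival, is the unique closest outside point to the released part of each side path of its phase. Its main competitors are the side paths of smaller blocks, whose anchors lie ahead of $x$. The permutation $\pi$ keeps them away: links that start near such an anchor end far from all the released vertices of the larger side path.

**Lemma 7.** *Let $x$ be a good vertex with phase $p$, and let $B$ be a block containing $p$. Every minimum spanning tree of the points released up to and including $x$ contains an edge between $x$ and $P_B$.*

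*Proof.* Let $h$ be the height of $B$, let $\lambda=\lambda_B(x)$, and let $Q=\{q_B(p''):p''\in B,\ p''\le p\}$ be the released part of $P_B$. The link at $x$ gives $d(x,Q)\le\lambda$. We prove that $d(u,Q)>\lambda$ for every released point $u\notin Q\cup\{x\}$. All cheapest edges leaving $Q$ are then incident to $x$, and the lemma follows.

To bound distances from below, we define a function $F\ge0$ on all vertices of the graph.

- For $q\in P_B$, let $F(q)$ be the distance from $q$ to $Q$ *along the path $P_B$*.
- For a spine vertex $z$, let $F(z)$ be the minimum of
$$F(q')+\ell+|x'-z|\tag{5}$$
over the links and the tether of $B$. Here $\ell$ is the length of the edge, $q'$ is its end in $P_B$, and $x'$ is its end on the spine.
- On any other side path $P_{B'}$, let $F$ be constant and equal to $F(y_{B'})$.

Across every edge, $F$ changes by at most the length of the edge. This is immediate for the spine, the side paths, and the tethers of blocks $B'\ne B$. Across a link of $B'\ne B$ at $x'$, the change is at most $y_{B'}-x'\le\lambda_{B'}(x')$. For a link or the tether of $B$, we have $F(x')\le F(q')+\ell$ by (5), and $F(q')<|B|\le\ell$. Since $F$ vanishes on $Q$, it follows that $d(u,Q)\ge F(u)$ for every vertex $u$.

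Consider a block $B'$, of height $h'$, that has a released vertex but does not contain $p$. Then $p\ge\sigma_{B'}+mb^{h'}$. Since $p_{h'}\ne m$, we even have $p\ge\sigma_{B'}+(m+1)b^{h'}$, and so $y_{B'}\le mp<x$. It therefore suffices to prove $F(z)>\lambda$ for three types of spine vertices $z$:

1. $z<x$;
2. $z=y_{B'}$ for a block $B'\ni p$ of height $h'<h$;
3. $z=y_{B'}$ for a block $B'\ni p$ of height $h'>h$.

For type 3, inequality (4) gives $z-x>|B'|\ge b|B|$, while every $x'$ in (5) satisfies $x'\le y_B\le x+(m+1)|B|$. Hence $F(z)>(b-m-1)|B|\ge(m+3)|B|>\lambda$.

Now let $z$ be of type 1 or 2. Then $z-x\le|B|$; for type 2 this holds because $z-x\le(m+1)|B'|\le|B|$. So the term of (5) given by the tether is at least
$$3|B|+y_B-z\ge2|B|+y_B-x>\lambda .$$
It remains to consider a link at a spine vertex $x'$ with phase $p'\in B$. Its term in (5), minus $\lambda$, equals
$$\Delta=F(q_B(p'))+(p'-p)+(x-x')+|x'-z| .$$
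We show that $\Delta>0$.

If $p'<p$, then $x\ge mp+1$ and $x'\le mp'+m-1$ give $x-x'\ge m(p-p'-1)+2>p-p'$, so $\Delta>0$. If $p'\ge p$ and $z$ is of type 1, then $\Delta\ge x-z>0$.

Finally, let $p'\ge p$ and let $z=y_{B'}$ be of type 2. By (4),
$$\Delta\ge F(q_B(p'))+(p'-p)-(z-x)\ge F(q_B(p'))+(p'-p)-m(m+1)b^{h'}.\tag{6}$$
We distinguish three cases according to $j=\lfloor p'/b^{h'}\rfloor-\lfloor p/b^{h'}\rfloor\ge0$.

*Case $j=0$.* Here $p'\in B'$, so $z-x'>|B'|=mb^{h'}$ by (4). Moreover $x'-x<mb^{h'}$, because $x$ and $x'$ have the same quotient upon division by $mb^{h'}$. Hence $\Delta\ge(x-x')+(z-x')>0$.

*Case $j>m(m+1)$.* Here $p'-p>(j-1)b^{h'}\ge m(m+1)b^{h'}$, and (6) gives $\Delta>0$.

*Case $1\le j\le m(m+1)$.* Since $p_{h'}<m$, we have $p_{h'}+j<s$. So $p'$ agrees with $p$ on all digits above position $h'$, and $p_{h'}<p'_{h'}<s$.

Divide $P_B$ into consecutive *segments* of $b^{h'+1}$ vertices. Divide each segment into consecutive *cells* of $b^{h'}$ vertices, numbered $0,\dots,b-1$. Two phases of $B$ are mapped by $q_B$ to the same segment exactly when they agree on all digits above position $h'$. Within its segment, $q_B(p'')$ lies in cell $\pi(p''_{h'})$.

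Thus $q_B(p')$ lies in cell $i=(p'_{h'}+1)s$, where $s\le i\le b-s$. A vertex $q_B(p'')\in Q$ of the same segment has $p''_{h'}\le p_{h'}<p'_{h'}$, so its cell number is at most $i-s$. Hence at least $s-1$ whole cells separate $q_B(p')$ from every vertex of $Q$, inside or outside its segment. We conclude that
$$F(q_B(p'))>(s-1)b^{h'}\ge m(m+1)b^{h'},$$
and (6) gives $\Delta>0$. ∎

For a point $v$ of $A_m$, let $\delta(v)$ be the smallest degree of $v$ in a minimum spanning tree of the points released up to and including $v$.

**Lemma 8.** $\sum_{x\text{ good}}\delta(x)\ge(m-1)N/3$.

*Proof.* By Lemma 7, a good vertex $x$ with phase $p$ has $\delta(x)\ge|\{h:p_h<m\}|$. Every phase with no digit equal to $m$ contains $m-1$ good vertices. For each of the $b$ values of $h$, exactly $m(b-1)^{b-1}$ such phases have $p_h<m$. The sum is therefore at least
$$(m-1)\,b\,m\,(b-1)^{b-1}=(m-1)N(1-1/b)^{b-1}\ge(m-1)N/3 .\qquad∎$$

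**Corollary 9.** *For infinitely many $n$ there is an instance with*
$$\sum_{t=1}^n\max\{0,\mathit{MST}_t-\mathit{MST}_{t-1}\}=\Omega\left(\Big(\frac{\log n}{\log\log n}\Big)^{1/4}\right)\mathit{MST}_n .$$

*Proof.* Let $v_t$ be a good vertex of $A_m$, so that $a_t=1$. Let $T$ be a minimum spanning tree of $V_t$ in which $v_t$ has degree $\delta(v_t)$. It contains a nearest edge $f$. Let $T'$ consist of $f$ and a minimum spanning tree of $V_{t-1}$, and let $\psi$ be an exchange map from $T$ to $T'$.

By minimality, $c(\psi(e))\ge c(e)$ for every $e\in T\setminus T'$. If $e$ is one of the $\delta(v_t)-1$ edges of $T\setminus T'$ incident to $v_t$, then $v_t$ has degree $\delta(v_t)-1$ in $T-e+\psi(e)$. This tree is not minimum, so $c(\psi(e))\ge c(e)+1$ by integrality. Summing over $e$ gives $\mathit{MST}_{t-1}-\mathit{MST}_t\ge\delta(v_t)-2$.

By Lemma 8, the decrements of $\mathit{MST}_t$ add up to at least $(m-1)N/3-2N$. The increments add up to at least as much, since $\mathit{MST}_0=0$. Finally, $\mathit{MST}_n\le5N$ and $\log n=\Theta(m^4\log m)$. ∎

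## 6 The greedy algorithm wastes its budget

In this section we interleave $A_m$ with a sequence of points on a line.

**Theorem 10.** *For every sufficiently large $n$ and every $k$ with $2\le k\le(\log n)^{1/9}$, there is an instance with at most $n$ points on which the final tree of $\mathrm{Greedy}_k$ costs $\Omega(\log\log n)$ times as much as a minimum spanning tree. This holds however ties are broken.*

*Proof.* Let
$$J=\Big\lfloor\tfrac18\log\log n\Big\rfloor,\qquad j_0=\lceil\log k\rceil,\qquad m=3k(2^J+4)+1 .$$
For large $n$ we have $J>j_0$. Let $A$ be the point set of $A_m$, let $o$ be its first point, and let $N$ and $\delta$ be as in Section 5. Let $S$ be the set of multiples of $2^{-J}$ in the real interval $[0,N]$. We identify $0\in S$ with $o$, and set $d(u,z)=d(u,o)+z$ for $u\in A$ and $z\in S$. The minimum spanning tree of $A\cup S$ costs at most $6N$.

The number of points is $(2+2^J)N\le m^2b^b=2^{O(m^4\log m)}$. Since $m=O((\log n)^{17/72})$, this is at most $n$ for large $n$.

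We put the $2^JN$ points of $S\setminus\{o\}$ in a queue, in *rounds*. Round $0$ consists of $1,2,\dots,N$ in this order. For $1\le j\le J$, round $j$ consists of the $2^{j-1}N$ odd multiples of $2^{-j}$.

The points of $A$ arrive in the order of Section 5. After each $v\in A$ we release the next $\max\{0,\lfloor\delta(v)/k\rfloor-1\}$ points of the queue, or all the remaining ones if there are fewer. The whole queue is released, because Lemma 8 gives
$$\sum_{v\in A}\Big(\frac{\delta(v)}k-2\Big)\ge\frac{(m-1)N}{3k}-4N=2^JN .$$
If $v_t$ belongs to round $j$, then $a_t=2^{-j}$. Below, $f_t$ and $\psi$ are as in Lemma 2.

*Claim 1. Each $T_t$ is the union of a spanning tree $T_t^A$ of $V_t\cap A$ and a spanning tree $T^S_t$ of $V_t\cap S$. All edges of $T_t^S$ have length at most $1$.*

We use induction on $t$. An edge $uz\in T_t$ with $u\in A\setminus\{o\}$ and $z\in S\setminus\{o\}$ would be new. Replacing it by whichever of $uo$ and $oz$ reconnects the tree would lower the cost without increasing the number of new edges. So there is no such edge, which proves the first statement.

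It follows that $\psi$ maps edges within $S$ to edges within $S$. If $f_t$ lies within $S$, then $c(f_t)=a_t\le1$. Any other new edge $e$ of $T_t^S$ satisfies $c(e)\le c(\psi(e))\le1$, by Lemma 2 and induction. This proves Claim 1.

*Claim 2. If $v_t\in S\setminus\{o\}$, then $T_t^S=T_{t-1}^S+f_t$.*

Let $v$ be the latest point of $A$, and suppose that $v_t$ is the $i$-th point released after $v$. Then $(i+1)k\le\delta(v)$. The point $v$ received at most $k$ edges on arrival, and each of the following $i$ steps inserted at most $k-1$ edges within $A$. So the degree of $v$ in $T_t^A$ is at most $k+i(k-1)<\delta(v)$. Hence $T^A_t$ is not a minimum spanning tree of $V_t\cap A$. Distances in $A$ are integers, so $T_t^A$ has a swap of gain at least $1$.

Suppose that $T^S_t$ has a new edge $e\ne f_t$. Replacing $e$ by $\psi(e)$ saves one new edge. It raises the cost by less than $1$, since $c(e)>0$ and $c(\psi(e))\le1$. If we then perform the swap within $A$, we obtain a tree that is cheaper than $T_t$ and has at most $k$ new edges. This contradiction proves Claim 2.

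By Claim 2, edges within $S$ are removed only when a point of $A$ arrives. Each step removes at most $k-1$ edges, so fewer than $2Nk$ edges within $S$ are ever removed.

Consider the edges $f_t$ inserted in rounds $j_0+1,\dots,J$. They are distinct, their total cost is $(J-j_0)N/2$, and each has length at most $1/(2k)$. Those that are ever removed therefore cost at most $N$ in total. The final tree costs at least $(J-j_0-2)N/2$, and its ratio to the minimum spanning tree is at least
$$\frac{J-j_0-2}{12}\ge\frac1{12}\left(\frac{\log\log n}{72}-4\right).\qquad∎$$

## 7 The longest halvable edge is swapped

In this section we keep the budget of one swap per arrival and change the way the swap is selected. A swap $(e,f)$ is *halving* if $c(f)\le c(e)/2$.

> **Algorithm 2.** Step $t$ of the halving rule.
>
> 1. Let $T'_t=T_{t-1}+f_t$, where $f_t$ is a nearest edge.
> 2. If $T'_t$ has no halving swap, return $T_t=T_t'$.
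> 3. Choose a halving swap $(e,f)$ on $T_t'$ that maximizes $c(e)$.
> 4. Return $T_t=T_t'-e+f$.

**Theorem 11.** *Algorithm 2 runs in polynomial time, performs at most one swap per arrival, and satisfies $c(T_n)\le(4+4\ln2)\,\mathit{OPT}$.*

*Proof.* Only the bound on the cost needs an argument. Let $\zeta_t$ be the length of the edge removed at step $t$, or $0$ if no edge is removed.

We first check that the $\zeta_t$ are thresholds. Let $r\ge\zeta_t$ be positive. The tree $T_t'$ is $r$-stable, since otherwise it would have a halving swap that removes an edge longer than $r$. Suppose that the swap $(e,f)$ is performed. No edge on the cycle of $T'_t+f$ is longer than $e$, as such an edge would also form a halving swap with $f$. So the ends of $e$ remain joined by edges of length at most $r$, and $T_t$ is $r$-stable. Define $w$, $W$, and $\tau$ by (1).

For $r>0$, consider the potential
$$\Psi(T,r)=\sum_{i\ge0}L(T,2^ir),\qquad\text{which satisfies}\qquad\int_0^\infty\Psi(T,r)\,dr=2c(T).$$
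A halving swap $(e,f)$ with $c(e)>r$ lowers $\Psi(\cdot,r)$ by at least $1$. Indeed, no term increases, and the largest $i$ with $2^ir<c(e)$ satisfies $c(f)\le2^ir$. Every step $t>\tau(r)$ performs such a swap, so
$$\Psi(T_t,r)+1\le\Psi(T_{t-1},r)+\big|\{i\ge0:2^ir<a_t\}\big| .$$
Summing over $t>\tau(r)$, the potentials telescope, and (2) gives
$$\Psi(T_n,r)+\big|\{t:w_t>r\}\big|\le\Psi(T_{\tau(r)},r)+\sum_{i\ge0}\big|\{t:\min\{2^{-i}a_t,w_t\}>r\}\big| .$$
Integrating over $r$, we obtain
$$2c(T_n)+W\le\sum_{i\ge0}\int_0^\infty L(T_{\tau(r)},2^ir)\,dr+\sum_{i\ge0}2^{-i}\sum_t\min\{a_t,2^iw_t\}.\tag{7}$$

By (2), the function $\rho\mapsto\tau(2^{-i}\rho)$ satisfies the hypothesis of Lemma 4. Substituting $\rho=2^ir$ shows that the $i$-th integral in (7) is at most $2^{-i}\cdot4\,\mathit{OPT}$. So the first sum is at most $8\,\mathit{OPT}$.

For the second sum, we apply Lemma 3(c) to the sequence $2^iw_t$ with $\theta=2^{i+1}$. Since $\sum_{i\ge0}(i+1)2^{-i}=4$, this sum is at most
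$$\sum_{i\ge0}2^{-i}\Big(\frac W2+2(i+1)\ln2\cdot \mathit{OPT}\Big)=W+8\ln2\cdot \mathit{OPT}.$$
The term $W$ cancels in (7), leaving $2c(T_n)\le(8+8\ln2)\,\mathit{OPT}$. ∎
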